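\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Generators over $\Z$ for Hermitian modular forms of degree $2$ over the Eisenstein field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of Igusa's theorem over $\Z$ for the field $\Q(\sqrt{-3})$. The symmetric Hermitian modular forms of degree 2 and even weight with integral Fourier coefficients form a ring with 51 generators, of weights between 4 and 108, and no smaller set generates it. We identify this ring with the ring of integral invariants of a Weierstrass cubic and a line, and specify the generators by their first Fourier coefficients. For $p=2$ and $p=3$ it follows that the Fourier expansions modulo $p$ form a polynomial ring on 4 forms of weights $10,12,16,24$. We also obtain the Sturm bound $k/9$ modulo every prime.
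\end{abstract}

\section{Introduction}

Let $\mathcal O=\Z[\omega]$, where $\omega$ is a primitive cube root of unity. For even $k\ge0$, consider the symmetric Hermitian modular forms of degree 2 over $\mathcal O$ of weight $k$ and character $\det^k$. Let $M_k$ be the $\Z$-module of those whose Fourier coefficients are integers, and put
\[
 B=\bigoplus_{k\ \mathrm{even}}M_k .
\]
We find a generating set of $B$ of the least possible size.

Igusa \cite{Igusa} found generators over $\Z$ for Siegel modular forms of degree 2. Kikuta \cite{K1,K2} did the same for Hermitian modular forms over $\Q(i)$, where 24 generators are needed. For $\Q(\sqrt{-3})$, Dern and Krieg \cite{DK} determined the ring over $\C$, and Kikuta and Nagaoka \cite{KN} determined it over $\Z_{(p)}$ for $p\ge5$. To our knowledge the primes 2 and 3 had remained open.

\begin{Thm}\label{thm:main}
The $\Z$-algebra $B$ is generated by 51 homogeneous forms, of weights
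\[
\begin{array}{ll}
 4+12j,\quad 6+12j,\quad 12+12j,\quad 24+12j&(0\le j\le7),\\
 10+12j,\quad 30+12j&(0\le j\le6),\\
 12,\quad18,\quad40,\quad60,\quad108.
\end{array}
\]
It cannot be generated by 50 elements, homogeneous or not.
\end{Thm}

One generator is given by a formula. The other 50 may be any forms in $B$ with the leading terms listed in Section~\ref{sec:leading}; see Theorem~\ref{thm:precise}. The conditions that modularity over $\Q$ imposes on leading terms would allow one more generator, in weight 94. A further obstruction at the prime 2 shows that it does not exist.

We use 3 techniques from \cite{K1,K2}. These are the substitution of integral formal series to prove integrality, induction by division by a primitive generator of the kernel of a restriction map, and the count of indecomposable elements modulo 2. Our restriction is to singular cubics rather than to the Siegel half-space. The comparison with weak Jacobi forms over $\C$ is due to Aoki \cite{Aoki} and to Wang and Williams \cite{WW}. Integral weak Jacobi forms of rank 1 were studied through their constant terms by Gritsenko \cite{G99}, and through Weierstrass equations by Bauer and Meier \cite{BM}.

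Section~\ref{sec:prelim} collects facts on Jacobi forms and Weierstrass equations. Section~\ref{sec:forms} identifies $B$ with a ring of invariants and lists the leading terms. We prove generation in Section~\ref{sec:generation} and minimality in Section~\ref{sec:minimality}. Section~\ref{sec:modp} contains the consequences modulo $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian modular forms and their Fourier expansions}

Let $\mathbb H_2=\{Z\in M_2(\C)\mid (Z-{}^t\overline Z)/2i>0\}$. A Hermitian modular form of weight $k$ and character $\det^k$ is a holomorphic function $F$ on $\mathbb H_2$ such that
\[
 F\bigl((aZ+b)(cZ+d)^{-1}\bigr)=\det(g)^k\det(cZ+d)^kF(Z)
\]
for all $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in U(2,2;\mathcal O)$. It is symmetric if $F({}^tZ)=F(Z)$.

For $Z=(z_{ij})$ and $\ell\in\mathcal O/\sqrt{-3}$, put
\[
 q=\exp(2\pi iz_{11}),\quad q'=\exp(2\pi iz_{22}),\quad
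 \zeta^\ell=\exp\bigl(2\pi i(\overline\ell z_{12}+\ell z_{21})\bigr).
\]
The Fourier expansion is $F=\sum a_F(n,\ell,m)q^n\zeta^\ell q'^m$, where $n,m\ge0$ and $|\ell|^2\le nm$. For $j=1,2,3$ write $\zeta_j=\exp(2\pi iz_j)$ for the monomial with $\ell=\omega^j/\sqrt{-3}$. Then $z_1+z_2+z_3=0$, and we regard $z=(z_1,z_2,z_3)$ as a point of $\mathsf A_2\otimes\C$, where $\mathsf A_2$ is the root lattice.

A subscript $(p)$ denotes localization at the prime $p$.

\subsection{Jacobi forms and the Maa{\ss} lift}\label{sec:known}

A \emph{Jacobi form} will mean a weak Jacobi form for $\mathsf A_2$ that is invariant under permutations of the $z_j$, as in \cite[\S2]{WW}. We use 3 known results.

\begin{enumerate}
\item The Jacobi forms are a polynomial ring over the ring of elliptic modular forms, on 3 forms of index 1 and weights $0,-2,-3$ \cite[Theorem~3.6]{Wir}.

\item Let $\phi=\sum c(n,\ell)q^n\zeta^\ell$ be a holomorphic Jacobi form of weight $k\ge4$ and index 1, and let $\mathsf B_k$ be the Bernoulli number. The Maa{\ss} lift
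\[
 \cM(\phi)=-\frac{\mathsf B_k}{2k}c(0,0)+\sum_{(n,\ell,m)\ne0}\ \sum_{d\mid(n,\ell,m)}
 d^{k-1}c\Bigl(\frac{nm}{d^2},\frac\ell d\Bigr)q^n\zeta^\ell q'^m
\]
is a Hermitian modular form of weight $k$ and character $\det^k$, on which transposition acts by $(-1)^k$. See \cite{DK} and, in the language of orthogonal groups, \cite[Theorem~3.1]{G94} and \cite[\S5]{WW}.

\item Over $\C$, the symmetric forms of even weight are a polynomial ring on 5 forms of weights $4,6,10,12,18$ (\cite{DK}; also \cite[Theorem~1.1]{WW} for the root system $G_2$).
\end{enumerate}

\subsection{Invariants of a cubic and a line}

Consider a Weierstrass cubic together with a linear function,
\[
 y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad f=f_0+f_2x+f_3y .
\]
Let $\cA$ be the polynomial ring over $\Z$ in these 8 coefficients. Give $a_i$ weight $i$ and index 0, and give $f_j$ weight $12-j$ and index 1. The pair (weight, index) is called the bidegree. An \emph{invariant} is a polynomial fixed by the substitution
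\begin{equation}\label{eq:rst}
 x\mapsto x+r,\qquad y\mapsto y+sx+t
\end{equation}
with indeterminate $r,s,t$. Let $J=\bigoplus J_{k,m}\subset\cA$ be the ring of invariants of even weight.

We use the standard polynomials $b_2=a_1^2+4a_2$, $c_4$, $c_6$ and $\Delta=(c_4^3-c_6^2)/1728$ of \cite{Deligne}. Put
\[
 g_2=2f_2-a_1f_3,\qquad g_0=24f_0-12a_3f_3-b_2g_2 .
\]
In the coordinates $X=x+b_2/12$ and $Y=y+(a_1x+a_3)/2$ of the short Weierstrass form we have
\begin{equation}\label{eq:short}
 f=g_0/24+g_2X/2+f_3Y .
\end{equation}
Consequently
\begin{equation}\label{eq:JQ}
 J\otimes\Q=\Q[c_4,c_6,g_2,g_0,f_3^2],
\end{equation}
a polynomial ring with generators of weights $4,6,10,12,18$.

\subsection{Evaluation on the Tate curve}\label{sec:tate}

The Tate curve $y^2+xy=x^3+a_4(q)x+a_6(q)$ is parametrized by $\zeta_0=\exp(2\pi iz_0)$. Put
\[
 \theta(z_0)=(\zeta_0^{1/2}-\zeta_0^{-1/2})\prod_{n\ge1}\frac{(1-q^n\zeta_0)(1-q^n\zeta_0^{-1})}{(1-q^n)^2}.
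\]
As in Bertola's construction \cite{Bertola}, expand the following elliptic function of $z_0$:
\[
 \theta(z_0)^{-3}\prod_{j=1}^3\theta(z_0-z_j)=f_0^*+f_2^*x+f_3^*y .
\]
The left side, $x$ and $y$ are Laurent series in $1-\zeta_0$ over $\Z[\zeta_1,\zeta_2,\zeta_3][[q]]$. The series $x$ and $y$ begin with $(1-\zeta_0)^{-2}$ and $(1-\zeta_0)^{-3}$. Hence the $f_j^*$ have integral coefficients. At $q=0$ we have $x=\zeta_0/(1-\zeta_0)^2$ and $y=\zeta_0^2/(1-\zeta_0)^3$, which gives
\begin{equation}\label{eq:q0}
 f_0^*=1,\qquad f_2^*=3-\sum\zeta_j^{-1},\qquad f_3^*=\sum(\zeta_j-\zeta_j^{-1})\qquad(q=0).
\end{equation}
The last 2 Laurent polynomials are algebraically independent modulo every prime.

For $F\in\cA$ let $F^*$ be its value on this cubic and this function. Up to powers of $2\pi i$, the functions $X$ and $2Y$ are $\wp$ and $\wp'$. So \eqref{eq:short} shows that $g_0^*,g_2^*,f_3^*$ are Jacobi forms of index 1 and weights $0,-2,-3$.

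\begin{Lem}\label{lem:tate}
\textup{(1)} Let $F\in\cA/p\cA$ be a nonzero bihomogeneous invariant, divisible by $\Delta^i$ but not by $\Delta^{i+1}$. Then $F^*$ has order exactly $i$ in $q$.

\textup{(2)} The map $F\mapsto F^*$ identifies $J_{k,m}$ with the Jacobi forms of weight $k-12m$ and index $m$ that have integral coefficients. The same holds over $\Z_{(p)}$.
\end{Lem}

\begin{proof}
(1) Since $\Delta^*=q+\cdots$, we may assume $i=0$. Suppose that $F^*$ vanishes at $q=0$. By \eqref{eq:q0} and homogeneity, $F$ vanishes on the cubic $y^2+xy=x^3$ for every $f$. By invariance it then vanishes on all nodal cubics over $\overline{\F}_p$. These are dense in the irreducible hypersurface $\Delta=0$. Also $\Delta$ is not a proper power, because $\Delta^*$ has a simple zero. Thus $\Delta$ divides $F$, a contradiction.

(2) By (1) the map is injective modulo every prime. Over $\C$ it is therefore injective, and it is bijective by \eqref{eq:JQ} and result 1 of Section~\ref{sec:known}. These 2 facts give the assertion.
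\end{proof}

\section{Construction, integrality and leading terms}\label{sec:forms}

\subsection{Theta series}\label{sec:theta}

Fix an embedding $\mathsf A_2^4\subset\mathsf E_8$ of root lattices. For $0\le j\le7$ choose $\mathbf n\in\Z^4$ with $\sum n_i^2=j$, taking $n_4=0$ for $j\le6$ and $\mathbf n=(2,1,1,1)$ for $j=7$. Write $\mathbf nz=(n_1z,\dots,n_4z)$. Let $\Pi$ be a symmetric endomorphism of $\mathsf E_8\otimes\Q$ of trace 2 that kills all vectors $\mathbf nz$. With $E_2=1-24\sum\sigma_1(n)q^n$, put
\begin{align*}
 \vartheta_{4,j}&=\sum_{\mathbf x\in\mathsf E_8}q^{(\mathbf x,\mathbf x)/2}\exp\bigl(2\pi i(\mathbf x,\mathbf nz)\bigr),\\
 \vartheta_{6,j}&=\sum_{\mathbf x\in\mathsf E_8}\bigl(E_2-6(\mathbf x,\Pi\mathbf x)\bigr)q^{(\mathbf x,\mathbf x)/2}\exp\bigl(2\pi i(\mathbf x,\mathbf nz)\bigr).
\end{align*}
The first series is a restriction of the theta function of $\mathsf E_8$. The second is a Taylor coefficient of order 2 in the normal directions, with the usual correction by $E_2$. They transform with weights 4 and 6 and index $j$, and both equal 1 at $q=0$.

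For $j\le6$ take $(\mathbf x,\Pi\mathbf x)=2(\mathbf x,\mathbf r_1)(\mathbf x,\mathbf r_2)$, where $\mathbf r_1,\mathbf r_2$ are roots of the fourth copy of $\mathsf A_2$ with $(\mathbf r_1,\mathbf r_2)=1$. For $j=7$ let $\Pi$ be the orthogonal projection onto the plane of vectors $(z,-z,-z,0)$. Then $(\mathbf x,\Pi\mathbf x)\in\frac29\Z$.

A permutation of the $z_i$ is induced by an element of the Weyl group of $\mathsf E_8$ that commutes with $\Pi$: let it act on the first 3 copies of $\mathsf A_2$ if $j\le6$, and on all 4 if $j=7$. So these series are holomorphic Jacobi forms, and
\begin{equation}\label{eq:theta-cong}
 \vartheta_{6,j}\equiv\vartheta_{4,j}\pmod{12}\quad(j\le6),\qquad
 \vartheta_{6,7}\equiv\vartheta_{4,7}\pmod{4\Z_{(2)}} .
\end{equation}

\subsection{Integral Fourier coefficients}

Define 5 Hermitian modular forms by
\begin{gather*}
 F_4=240\cM(\vartheta_{4,1}),\qquad F_6=-504\cM(\vartheta_{6,1}),\\
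 F_9=\cM(\Delta^*f_3^*),\qquad F_{10}=\cM(\Delta^*g_2^*),\qquad F_{12}=\cM(\Delta^*g_0^*).
\end{gather*}

\begin{Prop}\label{prop:iso}
There is an isomorphism $\sigma\colon J\to B$ that preserves weights and sends $c_4,c_6,g_2,g_0,f_3^2$ to $F_4,-F_6,F_{10},F_{12},F_9^2$.
\end{Prop}

\begin{proof}
Define $\sigma$ on all of $\cA$, with values in formal Fourier series, by
\begin{gather*}
 a_1\mapsto1,\quad a_2,a_3\mapsto0,\quad a_4\mapsto\frac{1-F_4}{48},\quad
 a_6\mapsto\frac{1-3F_4+2F_6}{1728},\\
 f_3\mapsto F_9,\qquad f_2\mapsto\frac{F_{10}+F_9}2,\qquad f_0\mapsto\frac{F_{12}+F_{10}}{24}.
\end{gather*}
It has the stated values on the generators in \eqref{eq:JQ}.

All these series are integral. This is clear for $a_4$ and $f_3$. For $a_6$ it follows from \eqref{eq:theta-cong} and $5d^3+7d^5\equiv0\pmod{12}$. For $f_2$ use $g_2^*+f_3^*=2f_2^*$ and $d^9\equiv d^8\pmod2$. For $f_0$ use $g_0^*+g_2^*=24f_0^*$ and $d^{11}\equiv d^9\pmod{24}$. Hence $\sigma(J)\subset B$.

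The formula for $\cM$ shows that, for $F\in\cA$ of index $m$,
\begin{equation}\label{eq:first}
 \sigma(F)=(\Delta^*q')^mF^*+O(q'^{m+1}).
\end{equation}
Apply this and Lemma~\ref{lem:tate}(1) to the component of least index of an invariant modulo $p$. We find that $\sigma$ is injective on $J$ modulo every prime. By \eqref{eq:JQ} and result 3 of Section~\ref{sec:known}, it is bijective over $\C$. Therefore $\sigma(J)=B$.
\end{proof}

\subsection{Leading terms of the generators}\label{sec:leading}

For $F\in J$ let $\lambda(F)$ be the polynomial obtained by setting $a_3=a_4=a_6=0$. Put
\[
\begin{array}{c|ccccc}
 &u=b_2&h=f_0&v=g_2&e=f_3^2&w=f_2^2-a_1f_2f_3-a_2f_3^2\\ \hline
 \text{weight}&2&12&10&18&20\\
 \text{index}&0&1&1&2&2
\end{array}
\]
These elements generate the ring
\[
 R=\Z[u,h,v,e,w]/(v^2-4w-ue).
\]
It has the $\Z[u]$-basis $v^\epsilon h^aw^be^c$ with $\epsilon\in\{0,1\}$. For every $p$, the ring $R/pR$ and its image in $\cA/p\cA$ are domains of dimension 4, so they are isomorphic. Hence $R=\cA\cap\Q[u,h,v,e]$.

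We have $\lambda(c_4)=u^2$, $\lambda(c_6)=-u^3$ and $\lambda(g_0)=24h-uv$. By \eqref{eq:JQ} and Gauss's lemma,
\begin{equation}\label{eq:kernel}
 \ker\lambda=\Delta J .
\end{equation}
Let $\delta$ be the derivation of $R$ given by
\[
 \delta u=24,\qquad\delta h=v,\qquad\delta w=-6e,\qquad\delta v=\delta e=0 .
\]
In the coordinates $u,\lambda(g_0),v,e$ it is $24\,\partial/\partial u$. Therefore $\lambda(J)$ is contained in
\[
 S:=R\cap\lambda(J\otimes\Q)=\{F\in R\mid\delta F\in uR\}.
\]
Since $R/uR$ is torsion free, $S\cap uR=u^2R$.

Write $(a,b)$ for the greatest common divisor, and put
\begin{align*}
 \alpha_j&=\frac{24h^j-juvh^{j-1}}{(j,24)},&
 \varpi&=w^2+3evh,\\
 \beta_j&=\frac{6vh^j-juh^{j-1}w}{(j,6)},&
 \kappa_0&=2w^3+9evhw+27e^2h^2,\\
 \gamma_j&=\frac{(j+1)\beta_jw+36eh^{j+1}/(j,6)}{(j+1,4)},&
 \kappa_4&=\alpha_4w^3+3evh^5w+3e^2h^6+2ueh^4w^2 .
\end{align*}
In particular $\alpha_0=1$ and $\beta_0=v$. Let $\cG$ be the following set of 50 elements of $R$.
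\begin{center}
\begin{tabular}{ccc}
\hline
Elements&Range&Weights\\ \hline
$u^2h^j,\ u^3h^j,\ u^2h^jw$&$0\le j\le7$&$4+12j,\ 6+12j,\ 24+12j$\\
$\alpha_j$&$1\le j\le8$&$12j$\\
$\beta_j,\ \gamma_j$&$0\le j\le6$&$10+12j,\ 30+12j$\\
$e,\ \varpi,\ \kappa_0,\ \kappa_4$&&$18,\ 40,\ 60,\ 108$\\ \hline
\end{tabular}
\end{center}
They belong to $S$, as one checks from the formulas
\begin{equation}\label{eq:delta}
\begin{aligned}
 \delta(h^aw^b)&=avh^{a-1}w^b-6beh^aw^{b-1},\\
 \delta(vh^aw^b)&\equiv4ah^{a-1}w^{b+1}-6bevh^aw^{b-1}\pmod u .
\end{aligned}
\end{equation}

Let $0\ne F\in M_k$, and let $m$ be its order in $q'$. The \emph{leading term} of $F$ is the image under $\lambda$ of the component of $\sigma^{-1}(F)$ of index $m$. By \eqref{eq:q0} and \eqref{eq:first}, it is the unique element of $R$ of bidegree $(k,m)$ that becomes $\sum_\ell a_F(m,\ell,m)\zeta^\ell$ under
\[
 u=h=1,\qquad v=6-\sum(\zeta_j+\zeta_j^{-1}),\qquad
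 w=\Bigl(3-\sum\zeta_j\Bigr)\Bigl(3-\sum\zeta_j^{-1}\Bigr).
\]

\begin{Thm}\label{thm:precise}
Every element of $\cG$ is the leading term of a form in $B$. Any 50 forms with these leading terms, together with $Y_{12}=(F_4^3-F_6^2)/1728$, generate $B$.
\end{Thm}

\section{Generation}\label{sec:generation}

Put $S'=\Z[\cG]$. We shall prove that $\lambda(J)=S'$. A preimage under $\lambda$ is called a \emph{lift}.

\subsection{The multiples of $u^2$}

\begin{Lem}\label{lem:u2}
Let $\alpha\in S_{(2)}$ have the bidegree of $\alpha_8$ and be congruent to a unit multiple of $\alpha_8$ modulo $u$. Suppose that a $\Z_{(2)}$-subalgebra of $S_{(2)}$ contains $v,e,\varpi,\beta_1,\alpha$ and the 24 elements in the first row of the table. Then it contains $u^2R_{(2)}$.
\end{Lem}

\begin{proof}
The congruence for $\alpha$ holds modulo $u^2$, because $S\cap uR=u^2R$. So $u^2,v,e,\varpi,\beta_1,\alpha$ generate the ideal $(u^2,v,e,w^2,uw,h^8)$ of $R_{(2)}$. The quotient is spanned by $h^j,uh^j,h^jw$ with $j\le7$. By induction on the weight, these 24 monomials generate $R_{(2)}$ as a module over the subalgebra. Now multiply by $u^2$.
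\end{proof}

\subsection{The divisibility conditions}

\begin{Lem}\label{lem:odd}
The ring $S[1/2]$ is generated over $\Z[1/2]$ by $v,e,\alpha_1,\alpha_2,\alpha_3$ and the elements $u^2h^j,u^3h^j$ with $j\le2$.
\end{Lem}

\begin{proof}
We have $R[1/2]=\Z[1/2][u,h,v,e]$. Modulo $u^2,v,e,\alpha_3$ it is spanned by $h^j,uh^j$ with $j\le2$. As in Lemma~\ref{lem:u2}, the listed elements therefore generate a ring containing $u^2R[1/2]$. Modulo $(3,u)$ the derivation $\delta$ is $v\,\partial/\partial h$. So the image of $S[1/2]$ modulo $u$ lies in $\Z[1/2][v,e,3h,3h^2,h^3]$, which is generated by the images of $v,e,\alpha_1,\alpha_2,\alpha_3$.
\end{proof}

We turn to the prime 2. Each bidegree contains at most one monomial $v^\epsilon h^aw^b$ with $\epsilon\in\{0,1\}$.

\begin{Lem}\label{lem:div}
Let $F\in S_{(2)}$ be bihomogeneous.
\begin{enumerate}
\item If $F\equiv c\,h^aw^b\pmod{(u,e)}$, then $8\mid ac$. Moreover $2\mid c$ if $b$ is odd, and $4\mid c$ if $b=1$.
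\item If $F\equiv c\,vh^aw^b\pmod{(u,e)}$, then $2\mid ac$. Moreover $4\mid c$ if $b$ is odd and $a\equiv7\pmod8$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\delta u=24$, the derivation acts on $R_{(2)}/(8,u,e^2)$, and it kills the image of $F$. In the first case $F\equiv c\,h^aw^b+c'evh^{a+1}w^{b-2}$, where the second term is absent if $b<2$. By \eqref{eq:delta},
\[
 ac\equiv0,\qquad4(a+1)c'-6bc\equiv0\pmod8 .
\]
In the second case $F\equiv c\,vh^aw^b+c'eh^{a+1}w^{b-1}$, where the second term is absent if $b=0$. Here
\[
 4ac\equiv0,\qquad(a+1)c'-6bc\equiv0\pmod8 .
\]
The assertions follow from these congruences.
\end{proof}

We have $\gamma_6=7\beta_6w+6eh^7$ and $v\beta_6-w\alpha_6=ueh^6$. Hence
\begin{equation}\label{eq:eta}
 v\gamma_6-7\varpi\alpha_6=e\eta,\qquad
 \eta:=7uh^6w+6vh^7-21vh\alpha_6 .
\end{equation}
The element $\eta$ has bidegree $(94,8)$, and $\eta\equiv-78vh^7\pmod u$. It lies in $S$, because $e\eta\in S$, $\delta e=0$ and $R/uR$ is a domain.

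\begin{Prop}\label{prop:S}
We have $2\eta\in S'_{(2)}$ and
\[
 S_{(2)}=S'_{(2)}+\sum_{i,l\ge0}\Z_{(2)}\,\eta\varpi^i\alpha_8^l .
\]
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:u2}, $S'_{(2)}$ contains $u^2R_{(2)}$, so we may argue modulo $u$. The first assertion follows from $\beta_3\alpha_4\equiv12vh^7\pmod u$.

Modulo $(u,e)$ we have $\alpha_8\equiv3h^8$, $\varpi\equiv w^2$ and $v^2\equiv4w$. The next table gives elements congruent to $c$ times the indicated monomial, where $0\le a\le7$.
\begin{center}
\begin{tabular}{ccc}
\hline
Monomial&Element&$c$ up to a unit\\ \hline
$h^a$&$\alpha_a$&$8/(a,8)$\\
$h^aw$&$\beta_0\beta_a\ (a\le6),\quad\beta_1\beta_6\ (a=7)$&$8/(a,2)$\\
$h^aw^3\ (a=0,4)$&$\kappa_a$&$2$\\
$vh^a$&$\beta_a\ (a\le6),\quad\eta\ (a=7)$&$2/(a,2)$\\
$vh^aw\ (a\le6)$&$\gamma_a$&$2/(a,2)$\\
$vh^7w$&$\gamma_3\alpha_4$&$4$\\ \hline
\end{tabular}
\end{center}
After multiplication by powers of $\alpha_8$ and $\varpi$, these attain the least valuation allowed by Lemma~\ref{lem:div} for every monomial $v^\epsilon h^aw^b$.

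Let $F\in S_{(2)}$ be bihomogeneous. Subtracting a multiple of one of these products, we may assume that $F=eF_1+uF_2$. Then $e\,\delta F_1\in(24,u)$. As $e$ is not a zero divisor modulo $(24,u)$, we have $\delta F_1\equiv24F_3\pmod u$ for some $F_3\in R_{(2)}$. So $F'=F_1-uF_3$ lies in $S_{(2)}$, and $F\equiv eF'\pmod u$. By induction on the weight, $F'$ lies in the asserted sum. Since $e\eta\in S'$ by \eqref{eq:eta}, we get $eF'\in S'_{(2)}$.
\end{proof}

\subsection{Constructing the lifts}\label{sec:lifts}

Over $\cA_{(2)}[1/f_3]$ there is a unique substitution \eqref{eq:rst} after which $f=f_3y$ and $a_2=0$. It is given by
\begin{equation}\label{eq:normal}
 s=-f_2/f_3,\qquad r=(s^2+a_1s-a_2)/3,\qquad t=sr-f_0/f_3 .
\end{equation}
Let $\tilde a=(\tilde a_1,\tilde a_3,\tilde a_4,\tilde a_6)$ be the new coefficients. They are invariant. Since $\tilde a_i$ has degree at most $i$ in $f_0/f_3$ and $f_2/f_3$, we have $f_3^i\tilde a_i\in J_{(2)}$. Every invariant of bidegree $(k,m)$ equals $f_3^mP(\tilde a)$, where the polynomial $P$ has weight $k-9m$.

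\begin{Lem}\label{lem:small}
An element $F\in S_{(2)}$ of bidegree $(k,m)$ with $k-10m\le12$ has a lift in $J_{(2)}$.
\end{Lem}

\begin{proof}
Choose a lift $f_3^mP(\tilde a)$ in $J_{k,m}\otimes\Q$. As a polynomial in $\tilde a_3$, the discriminant $\Delta$ has degree 4 and leading coefficient $-27$. Division with remainder gives
\begin{equation}\label{eq:division}
 P=P_1+\Delta P_2,\qquad\deg_{\tilde a_3}P_1<4 .
\end{equation}
The weight of $P_2$ is $k-9m-12\le m$, so $f_3^mP_2(\tilde a)\in J\otimes\Q$. Hence $G=f_3^mP_1(\tilde a)$ is also a lift of $F$ in $J\otimes\Q$.

Suppose that $G\notin J_{(2)}$, and take the least $n>0$ with $2^nG\in J_{(2)}$. Then $2^nG$ is nonzero modulo 2, while $\lambda(2^nG)$ is zero modulo 2. By Lemma~\ref{lem:tate}(1), $\Delta$ divides $2^nG$ modulo 2. Setting $f=y$ and $a_2=0$, we see that $2^nP_1$ is a nonzero multiple of $\Delta$ modulo 2. This contradicts \eqref{eq:division}.
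\end{proof}

\begin{Prop}\label{prop:lifts}
We have $S'\subset\lambda(J)$.
\end{Prop}

\begin{proof}
It suffices to prove this over $\Z[1/2]$ and over $\Z_{(2)}$. We regard integral Jacobi forms as elements of $J$ by Lemma~\ref{lem:tate}(2). The map $\lambda$ is then read off at $q=0$. In particular,
\[
 \lambda(\vartheta_{4,j})=u^2h^j,\qquad\lambda(\vartheta_{6,j})=u^3h^j .
\]
The substitution $f_0\mapsto f_0+\varepsilon$ commutes with \eqref{eq:rst}. If we apply it to an element of $J$, the coefficient of each power of $\varepsilon$ is again in $J$. Under $\lambda$ it becomes $h\mapsto h+\varepsilon$.

\emph{Odd primes.} The Jacobi form $\prod_j\theta(2z_j)/\theta(z_j)$ has weight 0 and index 3. At $q=0$ it equals $2+\sum(\zeta_j+\zeta_j^{-1})$, so it lifts $\alpha_3=8h^3-uvh^2$. The coefficients of $\varepsilon$ and $\varepsilon^2$ lift $2\alpha_2$ and $\alpha_1$. Together with $g_2$, $f_3^2$ and the theta series, this lifts all generators in Lemma~\ref{lem:odd}.

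\emph{The prime 2.} For $\beta_j$ and $\gamma_j$ we have $k-10m=2j\le12$. For $\varpi,\kappa_0,\kappa_4$ we have $k-10m=0,0,8$. All of these lift by Lemma~\ref{lem:small}.

Since $g_2^{*2}\equiv f_3^{*2}\pmod4$, the congruences \eqref{eq:theta-cong} show that
\[
 (\vartheta_{4,j}\,g_2^{*2}-\vartheta_{6,j}\,f_3^{*2})/4
\]
is 2-integral. It lifts $u^2h^j(v^2-ue)/4=u^2h^jw$.

Finally, $\Theta=\prod_j\theta(3z_j)/\theta(z_j)$ is an integral Jacobi form of weight 0 and index 8, with value 27 at $z=0$. Thus $\lambda(\Theta)\equiv27h^8\pmod u$, and Lemma~\ref{lem:u2} gives $u^2R_{(2)}\subset\lambda(J_{(2)})$. The coefficient of $\varepsilon^{8-j}$ obtained from $\Theta$ maps to $27\binom8jh^j$ modulo $u$. For $1\le j\le8$ this is a unit multiple of $\alpha_j$ modulo $u$, because $\ord_2\binom8j=3-\ord_2j$. As $S\cap uR=u^2R$, the element $\alpha_j$ lifts.
\end{proof}

\subsection{The obstruction in weight 94}

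Let $\chi\colon\cA\otimes\Q\to\Q$ be evaluation at the cubic $y^2+y=x^3$ and the function $f=x$. Thus
\[
 \chi(c_4)=\chi(g_0)=\chi(f_3)=0,\qquad\chi(g_2)=2,\qquad\chi(\Delta)=-27 .
\]
For reasons of weight, a polynomial of bidegree $(10m,m)$ becomes a constant multiple of $f_2^m$ when $f_3=0$.

\begin{Lem}\label{lem:unit}
The element $\alpha_6$ has a lift $A\in J_{(2)}$ for which $\chi(A)$ is a unit of $\Z_{(2)}$.
\end{Lem}

\begin{proof}
We carry out the construction of Lemma~\ref{lem:small}, which applies in bidegree $(72,6)$. Substituting $h=(\lambda(g_0)+uv)/24$ in $\alpha_6=4h^6-uvh^5$ gives the rational lift
\begin{multline*}
 f_3^6P(\tilde a)=4\cdot24^{-6}\bigl(g_0^6-15c_4g_0^4g_2^2+40c_6g_0^3g_2^3\\
 -45c_4^2g_0^2g_2^4+24c_4c_6g_0g_2^5-5c_4^3g_2^6\bigr),
\end{multline*}
on which $\chi$ vanishes. With the notation \eqref{eq:division}, the 2-integral lift is
\[
 A=f_3^6P(\tilde a)-\Delta f_3^6P_2(\tilde a).
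\]
On $f_3=0$ the invariant $f_3^6P_2(\tilde a)$ equals $cf_2^6$ for a constant $c$, and so $\chi(A)=27c$. Taking $f_0=0$ and all $a_i=0$ in \eqref{eq:normal} gives
\[
 c=P_2\bigl(2,\tfrac23,-\tfrac13,-\tfrac2{27}\bigr).
\]

It is therefore enough to perform the division \eqref{eq:division} on the line $\tilde a=(2,\frac23+\varepsilon,-\frac13,-\frac2{27})$, with $f=y$. There
\[
 c_4=-48\varepsilon,\qquad c_6=-216\varepsilon^2,\qquad g_0=-12\varepsilon,\qquad g_2=-2 .
\]
With $b=64/27$ we obtain
\[
 \Delta=-27\varepsilon^3(\varepsilon+b),\qquad
 P=\tfrac1{16}\varepsilon^3\bigl(\varepsilon^3-20\varepsilon^2-48\varepsilon+5b\bigr).
\]
The constant term of the quotient is $c$. Hence
\[
 \chi(A)=-\frac{b^2+20b-48}{16}=3-\frac{80}{27}-\frac{256}{729},
\]
which is a unit at 2.
\end{proof}

\begin{Prop}\label{prop:obstruction}
None of the elements $\eta\varpi^i\alpha_8^l$ has a lift in $J_{(2)}$.
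\end{Prop}

\begin{proof}
Take bihomogeneous lifts $G,W,H\in J_{(2)}$ of $\gamma_6,\varpi,\alpha_8$, and take $A$ as in Lemma~\ref{lem:unit}. On $f_3=0$ we have $W=f_2^4$. Put $N=g_2G-7WA$. Then $\chi(N)=2\chi(G)-7\chi(A)$ is a unit.

By \eqref{eq:eta}, $\lambda(N)=e\eta$. Since $\eta$ has a rational lift, \eqref{eq:kernel} gives $N=f_3^2N_1+\Delta N_2$ in $J\otimes\Q$, with $N_2$ of bidegree $(100,10)$. Therefore
\[
 N|_{f_3=0}=c\,\Delta f_2^{10}
\]
for a constant $c$. Applying $\chi$ shows that $c$ is a unit.

Suppose that $F\in J_{(2)}$ lifts $\eta\varpi^i\alpha_8^l$. We may take $F$ bihomogeneous. By \eqref{eq:kernel},
\[
 NW^iH^l-f_3^2F=\Delta F',\qquad F'\in J_{(2)} .
\]
Set $f_3=0$ and cancel $\Delta$. Then $F'=cf_2^{10}W^iH^l$ on $f_3=0$, and so
\[
 \lambda(F')\equiv3^lc\,h^{8l}w^{2i+5}\pmod{(u,e)} .
\]
The exponent of $w$ is odd and the coefficient is a unit. This contradicts Lemma~\ref{lem:div}(1).
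\end{proof}

\subsection{Completing the proof of generation}

Proposition~\ref{prop:lifts} gives $S'\subset\lambda(J)\subset S$. By Lemma~\ref{lem:odd} the 3 rings agree after inverting 2. The elements $\eta\varpi^i\alpha_8^l$ have distinct bidegrees. By Proposition~\ref{prop:S}, each bihomogeneous part of $S_{(2)}/S'_{(2)}$ is either zero or a group of order 2 generated by one of them. Proposition~\ref{prop:obstruction} now gives
\[
 \lambda(J)=S' .
\]

Choose bihomogeneous lifts in $J$ of the elements of $\cG$. Their images under $\sigma$ have the required leading terms. Given $F\in J_{k,m}$, subtract a polynomial in these lifts with the same bidegree and the same image under $\lambda$. By \eqref{eq:kernel} the difference is $\Delta F'$ with $F'\in J_{k-12,m}$. By induction on $k$, the lifts and $\Delta$ generate $J$.

The index is at most $k/9$ in weight $k$. Descending induction on the index therefore shows that we still have generators after adding terms of the same weight and larger index to the lifts. Since $\sigma(\Delta)=Y_{12}$, Theorem~\ref{thm:precise} follows from Proposition~\ref{prop:iso}.\hfill\qedsymbol

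\section{Minimality}\label{sec:minimality}

Let $J_+$ be the ideal of positive weight. Any generating set of $J$, with its constant terms removed, spans the $\F_2$-space $J_+/(2J_++J_+^2)$. We show that our 51 bihomogeneous generators $G_i$ are linearly independent in this space. As $J_+=\sum\Z G_i+J_+^2$, it suffices to consider a relation
\begin{equation}\label{eq:relation}
 \sum n_iG_i=\text{an integral combination of products of at least 2 generators}
\end{equation}
and to prove that every $n_i$ is even. Each bidegree can be treated separately.

\subsection{The generators that survive modulo $(u,e)$}

Apply $\lambda$ and reduce modulo $(u,e)$. The surviving generators are the 25 elements $\alpha_j,\beta_j,\gamma_j,\varpi,\kappa_0,\kappa_4$. Their bidegrees are distinct. Each becomes an integer times a monomial $v^\epsilon h^aw^b$, and the 2-adic valuation of the integer is as follows.
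\[\begin{array}{cccc}
 \alpha_j&\beta_j,\ \gamma_j&\varpi&\kappa_0,\ \kappa_4\\ \hline
 3-\ord_2j&j\bmod2&0&1
\end{array}
\]
We check that a product of at least 2 of them, with the same bidegree as one of them, has a larger valuation. Call $\beta_i$ and $\gamma_i$ the $v$-factors. Any 2 such factors contribute an extra factor 4, since $v^2=4w$.

\begin{enumerate}
\item In the bidegree of $\alpha_j$, all factors are of the form $\alpha_i$ with $i<8$. One has $\ord_2i\le\ord_2j$, and every other one adds at least 1 to the valuation.
\item In the bidegree of $\beta_j$ or $\gamma_j$, a product with 3 $v$-factors has valuation at least 2. Any other product has a single $v$-factor and at least one $\alpha_i$ with $i\le6$, so its valuation is positive. If $j$ is odd, some factor has an odd subscript, and the valuation is at least 2.
\item In the bidegree of $\varpi$, $\kappa_0$ or $\kappa_4$, a product either has at least 2 $v$-factors or contains both $\kappa_0$ and an $\alpha_i$ with $i\le4$. Its valuation is at least 2.
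\end{enumerate}
Thus these 25 coefficients $n_i$ are even.

\subsection{The remaining generators}

No product has the bidegree $(18,2)$ of $e$. In the bidegree of $\Delta$ the only products are $c_4^3$ and $c_6^2$. The value of $\chi$ is even on these and odd on $\Delta$. So the coefficients belonging to $e$ and $\Delta$ are even.

Finally, apply $\lambda$ and send $v$ and $e$ to zero in
\[
 \F_2[u,h,w]/(h^8,w^2,u^4,u^3w).
\]
Every generator maps into the ideal $(u^2,uw)$, whose square is zero. So the right side of \eqref{eq:relation} vanishes. The 24 monomials $u^2h^j,u^3h^j,u^2h^jw$ with $j\le7$ remain linearly independent, and their coefficients are therefore even. Together with Theorem~\ref{thm:precise}, this proves Theorem~\ref{thm:main}.\hfill\qedsymbol

\section{Sturm bounds and reduction modulo 2 and 3}\label{sec:modp}

\subsection{The Sturm bound at every prime}

A Sturm bound over this field was known for $p\ge5$; see \cite[Theorem~3.7]{NT}. The following statement includes $p=2$ and $p=3$.

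\begin{Prop}
Let $p$ be a prime and let $F\in M_k\otimes\Z_{(p)}$. If $a_F(n,\ell,m)\equiv0\pmod p$ whenever $n,m\le k/9$, then $F\equiv0\pmod p$. The bound is sharp when $18\mid k$.
\end{Prop}

\begin{proof}
Suppose that $F\not\equiv0\pmod p$. Let $m$ be the least index that occurs in $\sigma^{-1}(F)$ modulo $p$. Write this component as $\Delta^iG$ in $\cA/p\cA$, with $\Delta\nmid G$. Since $G$ has bidegree $(k-12i,m)$, we have $9m\le k-12i$, and so $m+i\le k/9$. By \eqref{eq:first} and Lemma~\ref{lem:tate}(1), some $a_F(m+i,\ell,m)$ is nonzero modulo $p$.

For sharpness take $F_9^{k/9}$, which is divisible by $(qq')^{k/9}$ and nonzero modulo every prime.
\end{proof}

\subsection{The ring of Fourier expansions modulo 2 and 3}

The elements $u^2h$ and $u^2w$ have unique bihomogeneous lifts. The corresponding forms in $B$ are
\[
 F_{16}=(F_4F_{12}+F_6F_{10})/24,\qquad F_{24}=(F_4F_{10}^2-F_6F_9^2)/4 .
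\]

\begin{Cor}
For $p=2,3$, the reductions modulo $p$ of the Fourier expansions of the elements of $B$ form the polynomial ring
\[
 \F_p[\overline F_{10},\overline Y_{12},\overline F_{16},\overline F_{24}].
\]
\end{Cor}

\begin{proof}
Reduce the cubic and the function that define $\sigma$ modulo $p$. Apply \eqref{eq:rst} with $s=0$, $t=\sigma(a_4)$ and $r=-2t$. Since $6=0$, the cubic takes the form $y^2+xy=x^3+a_6$.

On cubics of this form, an invariant of even weight is unchanged by $(f_2,f_3)\mapsto(f_2-f_3,-f_3)$. To see this, apply \eqref{eq:rst} with $s=-1$ and $r=t=0$, and then change the signs of the variables of odd weight. This involution interchanges $f_2$ and $f_2-f_3$. So the invariant is a polynomial in
\[
 2f_2-f_3,\qquad-a_6,\qquad f_0,\qquad f_2(f_2-f_3).
\]
On these cubics $c_4=1$ and $c_6=-1-864a_6$. Hence the 4 displayed polynomials are the values modulo 6 of the invariants corresponding to $F_{10},Y_{12},F_{16},F_{24}$. This proves generation.

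It remains to show that the 4 Fourier series substituted for $a_6,f_0,f_2,f_3$ are algebraically independent. Their lowest terms in $q'$ are $-\Delta^*$ and the products of $\Delta^*q'$ with 3 independent linear forms in $f_0^*,f_2^*,f_3^*$ over $\F_p((q))$. By \eqref{eq:q0}, the last 3 terms are algebraically independent over $\F_p((q))$. The first is transcendental over $\F_p$.
\end{proof}

\end{document}
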